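# A short proof of the Tracy–Widom limit for q-TASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that q-TASEP with step initial condition has GUE Tracy–Widom fluctuations throughout the rarefaction fan. The proof starts from the jump rates and quotes only classical facts. Its main step is an exact identity between the $N$-th particle and a limit of Schur measures with variables $1,q^{-1},q^{-2},\dots$, each taken $N$ times. This reduces the theorem to an ordinary gap probability, whose limit needs two elementary inequalities.

## 1. Results

Fix $q\in(0,1)$. In q-TASEP, particles $X_1>X_2>\cdots$ start at $X_n(0)=-n$, and $X_n$ jumps one step to the right at rate $1-q^{X_{n-1}-X_n-1}$, where $X_0=+\infty$. Thus $Y_n=X_n+n$ starts at $0$ and increases by one at rate $1-q^{Y_{n-1}-Y_n}$.

For $\alpha\in(0,1)$ put $\beta_k=\alpha q^k/(1-\alpha q^k)$ and define positive functions of $\alpha$ by
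$$
\kappa=\sum_{k\ge0}\frac{q^k}{(1-\alpha q^k)^2}=\frac1\alpha\sum_{k\ge0}\beta_k(1+\beta_k),\qquad
f=\sum_{k\ge0}\beta_k^2,\qquad
\sigma^3=\sum_{k\ge0}\beta_k^2(1+\beta_k).
$$
As usual, $F_{\rm GUE}(s)=\det(I-K_{\rm Ai})_{L^2(s,\infty)}$, where $K_{\rm Ai}(a,b)=\int_0^\infty \mathrm{Ai}(a+\lambda)\mathrm{Ai}(b+\lambda)\,d\lambda$.

**Theorem 1.** *Let $\theta>0$, $\alpha=q^\theta$ and $c\in\mathbb R$. Put*
$$
\tau_N=\kappa N+c\alpha^{-1}N^{2/3},\qquad p_N=(f-1)N+cN^{2/3}+\frac{c^2}{4\sigma^3}N^{1/3}.
$$
*Then for every $s\in\mathbb R$,*
$$
\lim_{N\to\infty}\mathbf P\left(\frac{p_N-X_N(\tau_N)}{\sigma N^{1/3}}<s\right)=F_{\rm GUE}(s).
$$

Ferrari and Vető [FV] write the constants using the q-digamma function $\Psi_q(\theta)=-\log(1-q)+\log q\sum_k\beta_k$. Differentiating by means of
$$
\alpha\,\frac{d\beta_k}{d\alpha}=\beta_k(1+\beta_k)\tag{1}
$$
shows that their $\kappa$ and $f$ are ours, and that their $\chi=\frac12(\Psi_q'\log q-\Psi_q'')$ equals $-(\sigma\log q)^3$. So the random variable in Theorem 1 is exactly their $\xi_N$.

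### Previous work

Ferrari and Vető [FV, Theorem 2.4] proved Theorem 1 for $q^\theta\le1/2$. Barraquand [B] refined their argument to cover all $\theta>0$, and also allowed finitely many slower particles.

Both proofs start from a Mellin–Barnes Fredholm determinant supplied by the theory of Macdonald processes [BC, BCF]. Its kernel contains the factor $\pi/\sin\pi(W-Z)$. Moving to steep descent contours crosses an unboundedly large number of poles of this factor, and all the residues must be controlled. This is the main difficulty in [FV] and the source of their restriction on $\theta$.

Imamura and Sasamoto [IS], in their study of the stationary case, derived and analysed a different Fredholm determinant. It has a smooth (Fermi) cutoff, and its derivation uses q-Whittaker measures, Ramanujan's bilateral sum and an elliptic Cauchy determinant.

For certain vertex models, Borodin [Bo2] avoided such determinants by matching a q-Laplace transform with a multiplicative functional of a Schur measure. This was carried over to ASEP in [BO], and to a discrete-time q-TASEP with a special jump parameter in [OP]. Those matchings do not cover the model above.

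### What is new

Write $\mathbb N_0=\{0,1,\dots\}$. A random set $S\subset\mathbb N_0$ is *determinantal with kernel $K$* if $\mathbf P(x_1,\dots,x_k\in S)=\det[K(x_i,x_j)]$ for all distinct $x_1,\dots,x_k$. We set $\min\emptyset=+\infty$.

**Every contour integral carries an unwritten factor $1/(2\pi\mathrm i)$ per variable.** Circles are positively oriented. The wedge $\Gamma_\alpha=\{\alpha+ve^{\pm \mathrm i\pi/4}:v\ge0\}$ is oriented upwards. For $0<\rho<\alpha<1$ put
$$
K_g(x,y)=\oint_{|z|=\rho}\int_{\Gamma_\alpha}\frac{g(z)}{g(w)}\,\frac{w^y}{z^{x+1}}\,\frac{dw\,dz}{w-z},\qquad x,y\in\mathbb N_0.\tag{2}
$$
For the functions $g$ used below, the proofs show that this does not depend on $\rho$ or $\alpha$.

**Theorem 2.** *Let $N\ge1$, $t>0$ and $G(z)=e^{tz}\prod_{m\ge0}(1-q^mz)^N$. There is a random set $S\subset\mathbb N_0$, determinantal with kernel $K_G$, such that*
$$
\mathbf E\prod_{m\ge Y_N(t)}\frac1{1+\zeta q^m}=\mathbf E\prod_{m\in S}\frac1{1+\zeta q^m}\qquad(\zeta\ge0).\tag{3}
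$$
*Consequently, for all integers $r$ and $d\ge0$,*
$$
\mathbf P(\min S\ge r+2d)-\frac{2q^d}{1-q}\ \le\ \mathbf P(Y_N(t)\ge r)\ \le\ \mathbf P(\min S\ge r-2d)+\frac{2q^d}{1-q}.\tag{4}
$$

The contribution of this paper is Theorem 2, which to my knowledge is new, and the resulting proof of Theorem 1.

The mechanism is a telescoping product. In the moment formulas of Section 2, a q-TASEP particle contributes a factor $1/(1-w)$, and a Schur variable $b$ contributes $(1-qw/b)/(1-w/b)$. Since
$$
\prod_{m\ge0}\frac{1-q^{m+1}w}{1-q^mw}=\frac1{1-w},
$$
one particle acts like the Schur variables $1,q^{-1},q^{-2},\dots$. These are positive, so they give a true probability measure.

Positivity lets us replace the smooth cutoff in (3) by the sharp cutoff in (4) *before* doing any asymptotics. The reciprocal sine is the Mellin transform of the smooth cutoff, so it never appears, and neither do its residues.

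The proof also needs no Macdonald processes or nested contours. Unlike [FV] and [B], it does not import an exact formula for the model. The facts quoted are the Cauchy and Cauchy–Binet formulas, Hadamard's inequality, the q-binomial theorem, positivity of Schur polynomials, and the symmetrization identity (6).

### Borrowed ideas

The strategy of matching with a Schur measure, and the passage from (3) to (4), follow [Bo2]. The closest relative of (3) is in [IMS], which matches the first row of a q-Whittaker measure (q-PushTASEP) with a periodic Schur measure. There, a geometric progression of poles is added inside a contour without changing a Fredholm determinant.

Lemma 3 is the known "Cauchy type" formula of [BC, BCS]. We prove it by the duality method of [BCS], applied directly on one circle. The measure in Lemma 4 is a Schur measure [Ok], treated as a biorthogonal ensemble [Bo1]. Formula (9) and the wedge of angle $\pi/4$ come from [FV] and [B].

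## 2. One integral with two meanings

For $A\subset\mathbb N_0$ let $e_k(A)$ be the sum of $q^{x_1+\dots+x_k}$ over $x_1<\dots<x_k$ in $A$. Thus
$$
\prod_{m\in A}(1+\zeta q^m)=\sum_{k\ge0}\zeta^ke_k(A).
$$
For $F$ holomorphic in $|w|>R_0$, define
$$
I_k[F]=\frac1{k!}\oint\!\cdots\!\oint\det\left[\frac1{w_i-qw_j}\right]_{i,j=1}^k\ \prod_{j=1}^kF(w_j)\,dw_j ,
$$
with all variables on one circle $|w|=R>R_0$. The value does not depend on $R$. Indeed, if $R<R'<R/q$, the circles can be moved from $R$ to $R'$ one at a time without meeting a pole.

**Lemma 3.** $\ \mathbf E\,e_k(\{0,\dots,Y_N(t)-1\})=I_k\big[e^{(q-1)tw}(1-w)^{-N}\big]$.

*Proof.* Put $Q_n=q^{Y_n(t)}$ and $Q_0=0$. For $\mathbf n=(n_1\ge\dots\ge n_k\ge0)$ let
$$
U_{\mathbf n}=\mathbf E\prod_{j=1}^k(1-q^{1-j}Q_{n_j}),\qquad
V_{\mathbf n}=\oint\!\cdots\!\oint\prod_{i<j}\frac{w_i-w_j}{w_i-qw_j}\prod_{j=1}^k\frac{e^{(q-1)tw_j}}{(1-w_j)^{n_j}}\frac{dw_j}{w_j},
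$$
with all $|w_j|=2$. We prove $U_{\mathbf n}=V_{\mathbf n}$ by induction on $k+\sum n_j$. Both equal $1$ when $k=0$.

If $n_k=0$, deleting $n_k$ changes neither quantity. For $V$, this is because the only pole in $w_k$ inside the circle is at $0$. So assume $n_k\ge1$.

At $t=0$ both quantities vanish. The first factor in $U$ is zero, and the integrand of $V$ is holomorphic in $|w_1|\ge2$ and is $O(|w_1|^{-2})$ at infinity.

Split $\{1,\dots,k\}$ into maximal blocks $\{a,\dots,b\}$ on which $n_j$ is constant. Let $\mathbf n^b$ be $\mathbf n$ with $n_b$ lowered by one. By the induction hypothesis, it suffices to check that both $U$ and $V$ satisfy
$$
\frac{d}{dt}W_{\mathbf n}=\sum_{\text{blocks}}(1-q^{b-a+1})\,(W_{\mathbf n^b}-W_{\mathbf n}).\tag{5}
$$

*For $U$.* Consider a block with value $n$. At rate $1-Q_{n-1}/Q_n$, the variable $Q_n$ is multiplied by $q$. The net effect on the product is to replace the factor $1-q^{1-b}Q_n$ by $1-q^{2-a}Q_n$. The rate times the change in this factor is
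$$
(1-q^{b-a+1})\,q^{1-b}(Q_n-Q_{n-1})=(1-q^{b-a+1})\big[(1-q^{1-b}Q_{n-1})-(1-q^{1-b}Q_n)\big].
$$
This gives (5).

*For $V$.* Write $\langle\psi\rangle$ for the integral $V_{\mathbf n}$ with an extra factor $\psi$. Then $\frac d{dt}V_{\mathbf n}=(q-1)\langle w_1+\dots+w_k\rangle$. If $n_j=n_{j+1}$, then $\langle w_j-qw_{j+1}\rangle=0$, because the integrand is antisymmetric in $w_j,w_{j+1}$. So a block contributes
$$
(q-1)(1+q+\dots+q^{b-a})\langle w_b\rangle=(1-q^{b-a+1})\langle-w_b\rangle .
$$
Since $\langle -w_b\rangle=V_{\mathbf n^b}-V_{\mathbf n}$, this gives (5). Hence $U=V$.

Now take $\mathbf n=(N,\dots,N)$ and write $(q;q)_k=\prod_{j=1}^k(1-q^j)$. The symmetrization identity [M, III.(1.4)] states that
$$
\sum_{\pi\in \mathfrak S_k}\prod_{i>j}\frac{w_{\pi(i)}-qw_{\pi(j)}}{w_{\pi(i)}-w_{\pi(j)}}=\frac{(q;q)_k}{(1-q)^k},\tag{6}
$$
and Cauchy's determinant gives
$$
\det\left[\frac1{w_i-qw_j}\right]=\frac{q^{\binom k2}}{(1-q)^k\,w_1\cdots w_k}\prod_{i\ne j}\frac{w_i-w_j}{w_i-qw_j}.
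$$
Averaging the integrand of $V_{\mathbf n}$ over permutations therefore shows that the right side of the lemma equals $q^{\binom k2}V_{\mathbf n}/(q;q)_k$. The left side equals $q^{\binom k2}U_{\mathbf n}/(q;q)_k$ by the q-binomial theorem, which says
$$
e_k(\{0,\dots,Y-1\})=\frac{q^{\binom k2}}{(q;q)_k}\prod_{j=1}^k(1-q^{Y+1-j}).\qquad\square
$$

**Lemma 4.** *Let $t>0$, let $b_1,\dots,b_n\ge1$ be distinct, and put $g(z)=e^{tz}\prod_i(1-z/b_i)$. There is a random set $S_g\subset\mathbb N_0$, determinantal with kernel $K_g$, and*
$$
\mathbf E\,e_k(\mathbb N_0\setminus S_g)=I_k\big[g(qw)/g(w)\big].
$$

*Proof.* The entire functions
$$
\phi_i(z)=\frac{g(z)}{g'(b_i)(z-b_i)}=\sum_{x\ge0}\phi_{i,x}z^x
$$
satisfy $\phi_i(b_j)=\delta_{ij}$. Give the set $\{x_1<\dots<x_n\}$ the weight $\det[\phi_{i,x_j}]\det[b_i^{x_j}]$. By Cauchy–Binet, the weights sum to $\det[\phi_i(b_j)]=1$.

Each $\phi_i$ is $e^{tz}$ times a polynomial of degree less than $n$. So $\phi_{i,x}$ is $t^x/x!$ times a polynomial in $x$ of degree less than $n$, and
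$$
\det[\phi_{i,x_j}]=\text{const}\cdot\prod_j\frac{t^{x_j}}{x_j!}\prod_{i<j}(x_j-x_i).
$$
Also, $\det[b_i^{x_j}]$ is $\prod_{i<j}(b_j-b_i)$ times a Schur polynomial in the $b_i$, which is positive. All weights thus have the same sign, and they define a random set $S_g$.

Put $K(x,y)=\sum_i\phi_{i,x}b_i^y$. For a finitely supported function $\psi$, Cauchy–Binet gives
$$
\mathbf E\prod_{x\in S_g}(1+\psi(x))=\det\Big[\delta_{ij}+\sum_x\phi_{i,x}\psi(x)b_j^x\Big]=\det(I+\psi K).
$$
Comparing coefficients shows that $S_g$ is determinantal with kernel $K$. In (2), the decay of $e^{-tw}$ lets us close $\Gamma_\alpha$ to the right. The residues at the $b_i$ then give $K_g=K$.

By inclusion–exclusion, $\mathbb N_0\setminus S_g$ is determinantal with kernel $I-K$. Fix $R>\max b_i$. For $|z|<R=|w|$, expand
$$
\frac{g(z)}{g(w)(w-z)}=\sum_{x\ge0}A_x(w)z^x .
$$
Multiply by $w^y$ and integrate over $|w|=R$. By residues, the left side becomes $z^y-\sum_i\phi_i(z)b_i^y$. Hence $(I-K)(x,y)=\oint A_x(w)w^y\,dw$. Using the variable $w_i$ in row $i$, we get
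$$
\begin{aligned}
\mathbf E\,e_k(\mathbb N_0\setminus S_g)
&=\frac1{k!}\sum_{x\in\mathbb N_0^k}q^{x_1+\dots+x_k}\det[(I-K)(x_i,x_j)]\\
&=\frac1{k!}\oint\!\cdots\!\oint\sum_{x\in\mathbb N_0^k}\det[(qw_j)^{x_i}]\prod_iA_{x_i}(w_i)\,dw_i\\
&=\frac1{k!}\oint\!\cdots\!\oint\det\left[\frac{g(qw_j)}{g(w_i)(w_i-qw_j)}\right]\prod_i dw_i .
\end{aligned}
$$
The sums converge absolutely and uniformly because $|qw_j|=qR<R$. The last line is $I_k[g(qw)/g(w)]$. $\square$

## 3. Proof of Theorem 2

**The identity.** Put $a_j=1+j/L$ for $1\le j\le N$. For large $L$, the $NL$ numbers $a_jq^{-m}$ with $0\le m<L$ are distinct. Apply Lemma 4 to them and call the resulting function $g_L$. As $L\to\infty$, we have $g_L\to G$ locally uniformly. The ratio telescopes:
$$
\frac{g_L(qw)}{g_L(w)}=e^{(q-1)tw}\prod_{j=1}^N\frac{1-q^Lw/a_j}{1-w/a_j}.
$$
This is holomorphic in $|w|>1+N/L$ and tends to $e^{(q-1)tw}(1-w)^{-N}$ uniformly on $|w|=2$. Lemmas 3 and 4 give
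$$
\lim_{L\to\infty}\mathbf E\,e_k(\mathbb N_0\setminus S_{g_L})=\mathbf E\,e_k(\{0,\dots,Y_N(t)-1\}).\tag{7}
$$

The kernels converge too. For $w\in\Gamma_\alpha$ and $b\ge1$ we have $|b-w|\ge b(1-\alpha)/\sqrt2$. Thus $|1-w/b|^{-1}=|1+w/(b-w)|\le1+C|w|/b$, with $C$ depending only on $\alpha$. Uniformly in $L$,
$$
|g_L(w)|^{-1}\le e^{-t|w|/\sqrt2}\prod_{m\ge0}(1+Cq^m|w|)^N=e^{-t|w|/\sqrt2+o(|w|)} .
$$
So $K_{g_L}\to K_G$ pointwise, by dominated convergence.

The space $\{0,1\}^{\mathbb N_0}$ is compact, so a subsequence of $S_{g_L}$ converges in law to a random set $S$. The functions $A\mapsto\mathbf 1\{x_1,\dots,x_k\in A\}$ and $A\mapsto e_k(\mathbb N_0\setminus A)$ are continuous on this space. Therefore $S$ is determinantal with kernel $K_G$, and the left side of (7) equals $\mathbf E\,e_k(\mathbb N_0\setminus S)$.

Multiply (7) by $\zeta^k$, sum the nonnegative terms over $k$, and divide by $\prod_{m\ge0}(1+\zeta q^m)$. This proves (3).

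**The inequalities.** Let $\Phi_r(A)=\prod_{m\in A}(1+q^{m-r})^{-1}\in[0,1]$. If $\min A\ge r+d$, then $\Phi_r(A)\ge1-\sum_{m\in A}q^{m-r}\ge1-q^d/(1-q)$. If $\min A<r-d$, a single factor shows that $\Phi_r(A)\le q^d$. So for every $A$,
$$
\mathbf 1\{\min A\ge r+d\}-\frac{q^d}{1-q}\ \le\ \Phi_r(A)\ \le\ \mathbf 1\{\min A\ge r-d\}+q^d .
$$
By (3), $\mathbf E\,\Phi_r(A)$ is the same for $A=S$ and for $A=\{m:m\ge Y_N(t)\}$. Applying this with $r+d$ and $r-d$ in place of $r$ gives the two bounds in (4). $\square$

## 4. The smallest point of $S$

**Proposition 5.** *Let $\alpha=\alpha_N$ stay in a compact subset of $(0,1)$. Put $t=N\kappa(\alpha)$ and $\varepsilon=1/(\sigma(\alpha)N^{1/3})$. Let $r=r_N$ be integers with $\varepsilon(Nf(\alpha)-r)\to s$. Then the set $S$ of Theorem 2 satisfies $\mathbf P(\min S\ge r)\to F_{\rm GUE}(s)$.*

*Proof.* Throughout, $N$ is large, and $C,\gamma$ denote positive constants that do not depend on $N$ and may change from line to line.

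Put $H(z)=z^{-r}G(\alpha z)/G(\alpha)$. Scaling both variables in (2) by $\alpha$ gives $K_G(r-1-i,r-1-j)=\alpha^{i-j}M(i,j)$ for $0\le i,j<r$, where
$$
M(i,j)=\oint_{|z|=1-\varepsilon}\int_{\Gamma_1}\frac{H(z)}{H(w)}\,\frac{z^i}{w^{j+1}}\,\frac{dw\,dz}{w-z}\qquad(i,j\in\mathbb N_0).
$$
The factor $\alpha^{i-j}$ cancels in determinants. Also $M(i,j)=0$ for $i\ge r$, since there is then no pole at $z=0$. By inclusion–exclusion,
$$
\mathbf P(\min S\ge r)=\sum_{k\ge0}\frac{(-1)^k}{k!}\sum_{i_1,\dots,i_k\ge0}\det[M(i_l,i_m)]_{l,m=1}^k.\tag{8}
$$

**Near the point 1.** On the plane cut along $(-\infty,0]$ and $[1/\alpha,\infty)$, write $H(z)=z^{Nf-r}e^{Nh(z)}$ with $h(1)=0$. By the definitions of $\kappa$ and $f$,
$$
h'(1+u)=\sum_{k\ge0}\left(\beta_k(1+\beta_k)-\frac{\beta_k}{1-\beta_ku}-\frac{\beta_k^2}{1+u}\right)
=-\sum_{k\ge0}\frac{\beta_k^2(1+\beta_k)\,u^2}{(1-\beta_ku)(1+u)}.\tag{9}
$$
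Hence $h(1+u)=-\sigma^3u^3/3+O(u^4)$, uniformly in $N$. Since $N\sigma^3\varepsilon^3=1$,
$$
H(1+\varepsilon\xi)\to e^{s\xi-\xi^3/3}\quad\text{locally uniformly in }\xi\in\mathbb C.\tag{10}
$$

**On the circle.** Let $z=\rho e^{\mathrm i\varepsilon\eta}$, with $\rho=1-\varepsilon$ and $|\eta|\le\pi/\varepsilon$. Put $D=\rho-\operatorname{Re}z$, so that $D\ge\gamma\varepsilon^2\eta^2$. For $0<a<1$ we have $|1-az|^2=(1-a\rho)^2+2aD$, and therefore
$$
|1-az|\le(1-a\rho)\exp\frac{aD}{(1-a\rho)^2}.
$$
Apply this with $a=\alpha q^k$ to each factor of $G(\alpha z)$. Together with $|e^{t\alpha z}|=e^{t\alpha\rho}e^{-N\alpha D\kappa(\alpha)}$, it gives
$$
|H(z)|\le H(\rho)\exp\big(-N\alpha D\,[\kappa(\alpha)-\kappa(\alpha\rho)]\big)\le Ce^{-\gamma\eta^2}.\tag{11}
$$
In the last step, $H(\rho)$ is bounded by (10), and $\kappa(\alpha)-\kappa(\alpha\rho)\ge2\alpha\varepsilon$ because $\kappa'\ge2$.

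**On the wedge.** Let $w=1+u$, with $u=\varepsilon ve^{\pm\mathrm i\pi/4}$ and $v>0$. Then $\frac d{dv}\operatorname{Re}h(w)=v^{-1}\operatorname{Re}[uh'(1+u)]$. Since $u^2$ is purely imaginary, for every $\beta>0$ we have
$$
\operatorname{Re}\frac{-u^3}{(1-\beta u)(1+u)}=\frac{|u|^3(1+\beta|u|^2)}{\sqrt2\,|1-\beta u|^2\,|1+u|^2}>0 .
$$
So every term of (9) contributes positively to $\operatorname{Re}[uh'(1+u)]$, and the term $k=0$ contributes at least $\gamma|u|^3/(1+|u|^2)$. Since $|w|\ge1$, the $v$-derivative of $(Nf-r)\log|w|$ has modulus at most $\varepsilon|Nf-r|\le C$. Thus
$$
\frac d{dv}\log|H(w)|\ge\gamma\min(v^2,\varepsilon^{-2})-C .
$$
For large $N$, the right side is at least $1$ once $v$ exceeds a fixed constant. Integrating from $H(1)=1$ gives
$$
|H(w)|^{-1}\le Ce^{-v}.\tag{12}
$$

**The limit.** For $a,b\ge0$ put $M_N(a,b)=\varepsilon^{-1}M(\lfloor a/\varepsilon\rfloor,\lfloor b/\varepsilon\rfloor)$. Then (8) is the Fredholm series of $\det(I-M_N)$ on $L^2(0,\infty)$. On the contours,
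$$
|w|\ge1,\qquad |w-z|\ge\varepsilon,\qquad |z|^{\lfloor a/\varepsilon\rfloor}\le e^{1-a},\qquad |dz\,dw|\le\varepsilon^2\,d\eta\,dv .
$$
By (11) and (12), the integrand of $M_N(a,b)$ in the variables $\eta,v$ is at most $Ce^{-a}e^{-\gamma\eta^2-v}$ in modulus. Hence $|M_N(a,b)|\le Ce^{-a}$. By (10) and dominated convergence,
$$
M_N(a,b)\to\int_{-1+\mathrm i\mathbb R}\int_{\Gamma_0}\frac{e^{\omega^3/3-(s+b)\omega}}{e^{\xi^3/3-(s+a)\xi}}\,\frac{d\omega\,d\xi}{\omega-\xi}=K_{\rm Ai}(s+a,s+b).
$$
The last equality follows from $(\omega-\xi)^{-1}=\int_0^\infty e^{-\lambda(\omega-\xi)}d\lambda$ and the contour integral defining $\mathrm{Ai}$.

By Hadamard's inequality, $|\det[M_N(a_l,a_m)]_{l,m=1}^k|\le k^{k/2}C^ke^{-a_1-\dots-a_k}$. Since $\sum_k k^{k/2}C^k/k!<\infty$, dominated convergence applies to the whole Fredholm series. Its limit is $F_{\rm GUE}(s)$. $\square$

## 5. Proof of Theorem 1

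Termwise differentiation and (1) give $\kappa'=2\sigma^3/\alpha^2>0$ and $f'=2\sigma^3/\alpha$. As a function of $\kappa$, the quantity $f$ therefore satisfies
$$
\frac{df}{d\kappa}=\alpha,\qquad\frac{d^2f}{d\kappa^2}=\frac{\alpha^2}{2\sigma^3}.
$$
Let $\alpha=q^\theta$. For large $N$, define $\alpha_N$ by $\kappa(\alpha_N)=\tau_N/N=\kappa(\alpha)+c\alpha^{-1}N^{-1/3}$. Then $\alpha_N\to\alpha$, and Taylor's formula gives
$$
Nf(\alpha_N)=Nf(\alpha)+cN^{2/3}+\frac{c^2}{4\sigma(\alpha)^3}N^{1/3}+O(1)=p_N+N+O(1).
$$
The event in Theorem 1 is $\{Y_N(\tau_N)\ge r_N\}$, where
$$
r_N=\lfloor p_N+N-s\,\sigma(\alpha)N^{1/3}\rfloor+1 .
$$
Take $d=\lfloor N^{1/4}\rfloor$. Both sequences $r_N\pm2d$ satisfy the hypothesis of Proposition 5, with parameters $\alpha_N$ and the same limit $s$. Since $q^d\to0$, both bounds in (4) tend to $F_{\rm GUE}(s)$. $\square$
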